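\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Planar Euler equations with bounded vorticity driven by multiplicative It\^o noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Global existence and pathwise uniqueness with bounded vorticity are established for the stochastic Euler equation
$$du+(u\cdot\nabla u+\nabla\pi)\,dt=\sigma(u)\,dW,\qquad \operatorname{div}u=0,$$
in a bounded planar domain. Here $\sigma$ is Lipschitz in $L^2$, and $\curl\sigma(u)$ is a multiple of $\omega=\curl u$ up to a H\"older continuous, possibly nonlocal, remainder. This covers the noise $u\,dW$ with a space-dependent Wiener process, for which uniqueness was open, and every Lipschitz Nemytskii noise followed by a smoothing of arbitrarily small order. For these noises smooth solutions do not blow up. Without smoothing, a $C^2$ noise $f(x,u)\,dW$ with bounded derivative in $u$ preserves bounded vorticity if and only if $f$ is complex affine in $u$. The vorticity equation with a noise $g(x,u,\omega)\,dW$, nonlinear and Lipschitz in $\omega$, is shown to be globally well posed too.
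\end{abstract}

\section{Introduction}

We study the stochastic Euler equation
\begin{equation}\label{1.1}
\begin{array}{l}
du+(u\cdot\nabla u+\nabla\pi)\,dt=\sum_{k\ge1}\sigma_k(u)\,dW_k,\quad \operatorname{div}u=0\ \text{ in }(0,T)\times\OO,\\[1mm]
u\cdot\nu=0\ \text{ on }(0,T)\times\partial\OO,\qquad u(0)=u_0,
\end{array}
\end{equation}
where $\OO\subset\R^2$ is a smooth, bounded, simply connected domain with outer normal $\nu$. The $W_k$ are independent Brownian motions on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ with the usual conditions, and the integrals are in the It\^o sense. Let $H$ be the space of divergence free fields in $L^2(\OO;\R^2)$ which are tangent to the boundary, and put
$$V=H\cap H^1,\qquad \YY=\{u\in H;\ \curl u\in L^\infty\}.$$
We write $|\cdot|_q$ for the norm of $L^q(\OO)$, also for $\ell^2$-valued functions. The coefficient $\sigma=(\sigma_k):V\to L^2(\OO;\ell^2(\R^2))$ is subject to two hypotheses.
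{\it
\begin{itemize}
\item[\rm(i)] For each $R>0$ there is $L_R$ such that
$$|\sigma(u)-\sigma(v)|_2\le L_R|u-v|_2\quad\text{whenever }|\curl u|_2,\ |\curl v|_2\le R.$$
\item[\rm(ii)] There are $p\in(2,\infty)$, $\alpha\in(0,1)$, $L>0$ and Borel maps $u\mapsto a[u]$, $u\mapsto h[u]$ from $\YY\subset H$ to $C(\overline\OO;\ell^2)$ such that, for all $u\in\YY$,
\begin{equation}\label{1.2}
\begin{array}{c}
\curl\sigma(u)=a[u]\curl u+h[u],\\[1mm]
\|a[u]\|_{C^{0,1}}\le L,\qquad \|h[u]\|_{C^\alpha}\le L(1+|\curl u|_p).
\end{array}
\end{equation}
\end{itemize}}

The first example is the affine noise
\begin{equation}\label{1.3}
\sigma_k(u)=a_k(x)u+c_k(x)u^\perp+b_k(x),
\end{equation}
where $u^\perp=(-u_2,u_1)$ and $a,c,b$ are $\ell^2$-valued functions of class $C^{1,\alpha}$. It describes a random friction, a random Coriolis parameter and a random external force. In this case $h[u]=\nabla^\perp a\cdot u+\nabla c\cdot u+\curl b$. The second example is
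\begin{equation}\label{1.4}
\sigma_k(u)=\mathcal S f_k(\cdot,u),
\end{equation}
where the $f_k:\overline\OO\times\R^2\to\R^2$ are arbitrary Lipschitz functions with $\sum_k(|f_k(\cdot,0)|_\infty+\operatorname{Lip}f_k)^2<\infty$, and the linear operator $\mathcal S$ is bounded in $L^2$ and from $W^{1,p}$ to $C^{1,\alpha}$. Since $p$ may be large and $\alpha$ small, $\mathcal S$ can be a Sobolev extension followed by $(I-\Delta)^{-\ve}$, for any $\ve>0$. Sums of such noises are allowed.

Under (ii), the vorticity $\omega=\curl u$ satisfies
\begin{equation}\label{1.5}
d\omega+u\cdot\nabla\omega\,dt=(a[u]\omega+h[u])\,dW.
\end{equation}
For $\sigma=0$, the theorems of Wolibner \cite{Wo} and Yudovich \cite{Yu} rest on the conservation of $|\omega|_\infty$. For \eqref{1.5}, a bound on this norm is the missing step. It\^o's formula estimates $\E|\omega|_q^q$ for every finite $q$, but by $e^{Cq^2}$, so one cannot let $q\to\infty$. If $\sigma(u)=au$ with constant $a$, the rescaling $u=e^{aW}y$ removes the noise. If $a$ depends on $x$, this rescaling destroys the incompressibility, and its analogue for \eqref{1.5} leaves the term $h[u]\,dW$ in place.

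We prove here that, under (i) and (ii), equation \eqref{1.1} has a unique global strong solution for every $u_0\in\YY$, that its vorticity stays bounded, and that smooth solutions are global. We also determine which Nemytskii noises $f(x,u)\,dW$ preserve bounded vorticity. The answer shows that \eqref{1.4} cannot be extended to $\ve=0$.

Our method is to rescale separately along each particle path. On a path, $\arsinh\omega$ solves a scalar stochastic equation with bounded coefficients, and the problem is to bound all these processes at once. Kolmogorov's criterion in the particle label would be circular, because the modulus of continuity of the flow depends on $|\omega|_\infty$. The $L^q$-bounds only make $u$ H\"older continuous with exponent close to one. This does imply, however, that two paths starting at distance $\delta^N$, with $N$ large, remain at distance $O(\delta^N)$ during a time $\delta$. So, on each dyadic time interval, every path is shadowed by one of polynomially many adapted reference paths. An induction from fine to coarse scales turns this into a uniform bound (see the Appendix). The dyadic scheme is modelled on Davie's proof of path-by-path uniqueness \cite{Da} (see also \cite{Sh}).

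For additive noise, Yudovich's theorem was extended in \cite{BF}, \cite{Ki}. For state-dependent noise, martingale solutions were constructed by Bessaih \cite{Be}, who treats \eqref{1.3} with $c=0$, and by Brze\'zniak and Peszat \cite{BP} (see also \cite{CC}). Their uniqueness is recorded as an open problem in \cite{Be2} and \cite{BFM}. The closest work is that of Glatt-Holtz and Vicol \cite{GV}. They construct local smooth solutions for a general $\sigma$, and prove that in two dimensions these are global if the noise is additive, or if $\sigma(u)=au$ with constant $a$ and a single Brownian motion. They leave other multiplicative noises open.

For transport noise, global well-posedness is known \cite{BFM}, \cite{LC}, \cite{RT}, but there the vorticity is still transported and $|\omega|_\infty$ is conserved. The global results of \cite{BMX}, \cite{KTW} use a noise chosen to counteract the growth of Sobolev norms, which is a different mechanism. Our negative result is a stochastic counterpart of the $L^\infty$ ill-posedness of the Euler equation with Riesz forcing \cite{EM}, \cite{ES}.

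\section{Notation and the main results}

We write $(\cdot,\cdot)$ for the scalar product of $L^2(\OO)$ and $|\cdot|$ for the Euclidean or $\ell^2$-norm. Summation over $k$ is understood in stochastic integrals. The letter $C$ denotes deterministic constants, and $T$ is an arbitrary positive integer. Let $P$ be the Leray projection and $K=\nabla^\perp\Delta^{-1}$, with Dirichlet conditions, the Biot--Savart operator. Then $K\curl=P$, and $K$ is an isometry from $H^{-1}$ onto $H$. We set
$$\mu(r)=r\log(e^2+1/r),\quad r>0,\qquad\mu(0)=0.$$
This function is increasing and concave, $\mu(r)\ge r$, and $\int_0^1dr/\mu(r)=\infty$.

We shall use the classical estimates (see \cite{Yu}, \cite{MP})
\begin{gather}
\|Kw\|_{W^{1,q}}\le Cq|w|_q,\quad 2\le q<\infty,\label{2.1}\\
|Kw(x)-Kw(x')|\le C|w|_\infty\,\mu(|x-x'|),\label{2.2}
\end{gather}
and the Schauder estimate $\|Kw\|_{C^{1,\gamma}}\le C_\gamma\|w\|_{C^\gamma}$, $0<\gamma<1$. By \eqref{2.2}, a field $v:[0,T]\to\YY$ with $|\curl v|_\infty\le R$ has a unique flow $X(t,\xi)$ of measure preserving homeomorphisms of $\overline\OO$. These maps and their inverses are H\"older continuous, with exponent and constant depending only on $R$, $T$ and $\OO$. The flow is adapted if $v$ is.

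If $u$ is a continuous adapted $H$-valued process and $2\le q\le\infty$, then $t\mapsto|\curl u(t)|_q$ is lower semicontinuous. Hence the first time at which it exceeds a level $R\ge|\curl u(0)|_q$ is a stopping time, and it is at most $R$ up to and including that time.

Put $B(u)=P(u\cdot\nabla u)=P(u^\perp\curl u)\in V'$. A \emph{local solution} to \eqref{1.1} is a pair $(u,\tau)$, where $\tau\le T$ is a stopping time, $u(\cdot\wedge\tau)$ is a continuous adapted $H$-valued process, $\sup_{t\le\tau}|\curl u(t)|_2<\infty$ a.s., and
\begin{equation}\label{2.3}
u(t)+\int_0^tB(u)\,ds=u_0+\int_0^tP\sigma(u)\,dW\ \text{ in }V',\quad 0\le t\le\tau.
\end{equation}
We call $u$ a \emph{strong solution} if $\tau=T$. It has \emph{bounded vorticity} if $\sup_{t\le\tau}|\curl u(t)|_\infty<\infty$ a.s.

\begin{theorem}\label{t1}
Assume {\rm(i)}, {\rm(ii)} and let $u_0\in\YY$. Then \eqref{1.1} has a strong solution $u$ with bounded vorticity. Every local solution, with bounded vorticity or not, coincides with $u$ up to its stopping time.

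If $\curl u_0$ is H\"older continuous on $\overline\OO$, then a.s.\ there is $\kappa>0$ such that $\sup_{t\le T}\|u(t)\|_{C^{1,\kappa}}<\infty$.
\end{theorem}

Let $r\ge2$ and let $m>1+2/r$ be an integer. Under the regularity conditions on $\sigma$ in \cite[Section 3]{GV}, the local existence theorem of that paper gives, for $u_0\in H\cap W^{m,r}$, a solution with continuous paths in $W^{m,r}$ on a maximal interval $[0,\tau^*)$. Its $W^{1,\infty}$-norm is unbounded on $[0,\tau^*)$ whenever $\tau^*<\infty$. Since $\curl u_0$ is H\"older continuous, Theorem \ref{t1} yields the following.

\begin{corollary}\label{c1}
If $\sigma$ also satisfies {\rm(i)} and {\rm(ii)}, then $\tau^*=\infty$ a.s.
\end{corollary}

For Nemytskii noise in the velocity, the range of Yudovich's theorem can be described exactly.

\begin{theorem}\label{t2}
Let $\sigma_k(u)=f_k(\cdot,u)$, where $f=f(x,v)\in C^2(\overline\OO\times\R^2;\ell^2(\R^2))$ and $D_vf$ is bounded. If every $f_k$ has the form \eqref{1.3}, then Theorem \ref{t1} applies. Otherwise there is $u_0\in\YY$ such that $\tau=0$ a.s.\ for every local solution $(u,\tau)$ with bounded vorticity.
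\end{theorem}

In the vorticity equation, by contrast, any Lipschitz nonlinearity is admissible (Theorem \ref{t3} below).

The datum in Theorem \ref{t2} is not Lipschitz, and we do not decide whether \emph{smooth} solutions are global for the noises excluded by that theorem. To our knowledge, this is unknown even for the deterministic Euler equation with a force $Au$, where $A$ is a general constant matrix.

\section{Proof of Theorem \ref{t1}}

Set $\omega_0=\curl u_0$. We begin with an equation in which the velocity is prescribed. Let $v$ be a continuous adapted $H$-valued process with $\sup_{t\le T}|\curl v(t)|_\infty<\infty$ a.s. Let $X$ be its flow and $N(t)=1+|\curl v(t)|_p$. Let $\Gamma(t,x,z)$ be a progressively measurable $\ell^2$-valued field on $[0,T]\times\overline\OO\times\R$ such that
\begin{equation}\label{3.1}
\begin{array}{c}
|\Gamma(t,x,z)|\le L(N(t)+|z|),\\[1mm]
|\Gamma(t,x,z)-\Gamma(t,x',z')|\le L|z-z'|+LN(t)(1+|z|)|x-x'|^\alpha.
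\end{array}
\end{equation}
Define $Z$ and $\theta$ by
\begin{equation}\label{3.2}
dZ(t,\xi)=\Gamma(t,X(t,\xi),Z(t,\xi))\,dW,\quad Z(0,\xi)=\omega_0(\xi),\quad \theta(t,X(t,\xi))=Z(t,\xi).
\end{equation}
For each $\xi$ this is a scalar equation with a Lipschitz coefficient. Picard iteration and localization give a jointly measurable solution, which also solves the equation in $L^2(\OO)$. Since $X$ preserves the measure, the product rule for $(Z(t),\varphi(X(t)))$ gives, for $\varphi\in C^1(\overline\OO)$,
\begin{equation}\label{3.3}
(\theta(t),\varphi)=(\omega_0,\varphi)+\int_0^t(\theta,v\cdot\nabla\varphi)\,ds+\int_0^t(\Gamma(s,\cdot,\theta),\varphi)\,dW.
\end{equation}
We fix $q=\max\{p,4/\alpha\}$ and put
$$Z^*=\operatorname*{ess\,sup}_{\xi\in\OO}\ \sup_{t\le T}|Z(t,\xi)|,$$
so that $|\theta(t)|_\infty\le Z^*$ for all $t$.

\begin{lemma}\label{l1}
For all $M,R>0$,
\begin{equation}\label{3.4}
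\PP(Z^*>R)\le\PP\Big(\sup_{t\le T}|\curl v(t)|_q>M\Big)+\frac{C_M}{\arsinh R},
\end{equation}
where $C_M$ depends only on $M,L,p,\alpha,T,\OO$ and $|\omega_0|_\infty$. In particular, $Z^*<\infty$ a.s.
\end{lemma}

\begin{proof}
Replace $v$ and $\Gamma$ by zero from the first time at which $|\curl v|_q$ exceeds $M$. This does not change $X$ and $Z$ on the event $\{\sup_t|\curl v|_q\le M\}$. We may now bound $N$ by a constant in \eqref{3.1}. Moreover, $\|v\|_{C^{1-\alpha/2}}\le C$ by \eqref{2.1} and Morrey's inequality, because $2/q\le\alpha/2$.

By It\^o's formula, $y=\arsinh Z(\cdot,\xi)$ satisfies $dy=F(t,X,y)\,dt+G(t,X,y)\,dW$, where
$$G(t,x,y)=\frac{\Gamma(t,x,\sinh y)}{\cosh y},\qquad F=-\frac12\,|G|^2\tanh y.$$
By \eqref{3.1}, $G$ is bounded and uniformly $\alpha$-H\"older in $x$, and $|\partial_yG|\le L+|G|$. Hence $F$, too, is bounded, H\"older in $x$ and Lipschitz in $y$.

Lemma \ref{lA} in the Appendix therefore provides a random variable $\Xi$, \emph{independent of the label} $\xi$, such that $\PP(\Xi>r)\le C_M/r$ for all $r>0$ and, for a.e.\ $\xi$,
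$$\sup_{t\le T}|\arsinh Z(t,\xi)|\le\Xi\quad\text{a.s.}$$
By Fubini's theorem, $Z^*\le\sinh\Xi$ a.s. This proves \eqref{3.4}. The last assertion follows on letting $R\to\infty$ and then $M\to\infty$.
\end{proof}

We approximate \eqref{1.5} by introducing a delay. For $n\ge1$, let $X_n$, $Z_n$ and $\omega_n=\theta$ be given by \eqref{3.2} with
\begin{equation}\label{3.5}
\begin{array}{c}
v=v_n,\qquad v_n(t)=u_n((t-1/n)^+),\qquad u_n=K\omega_n,\\[1mm]
\Gamma(t,x,z)=a[v_n(t)](x)\,z+h[v_n(t)](x).
\end{array}
\end{equation}
By (ii), $\Gamma$ satisfies \eqref{3.1} after $L$ is enlarged. The system is solved successively on $[0,j/n]$, $j=1,2,\dots$ Indeed, at each step $\omega_n$ is a.s.\ bounded by Lemma \ref{l1} and is weakly continuous. So $u_n$ is continuous in $H$ and provides an admissible $v_n$ for the next step.

\begin{lemma}\label{l2}
We have $\lim_{R\to\infty}\sup_n\PP(Z_n^*>R)=0$.
\end{lemma}

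\begin{proof}
By \eqref{3.1} and the Burkholder--Davis--Gundy (BDG) inequality,
$$\E\sup_{s\le t}|Z_n(s,\xi)|^q\le C+C\int_0^t\E\big(|Z_n(s,\xi)|^q+|\curl v_n(s)|_q^q\big)\,ds.$$
Also $|\curl v_n(s)|_q=|Z_n((s-1/n)^+)|_q$. Hence
$$m_n(t)=\E\int_\OO\sup_{s\le t}|Z_n(s,\xi)|^q\,d\xi$$
is finite, by induction over the intervals $[0,j/n]$, and satisfies $m_n(t)\le C+C\int_0^tm_n\,ds$. Thus $m_n(T)\le C$ uniformly in $n$. The first term on the right of \eqref{3.4} is then at most $CM^{-q}$, and the assertion follows.
\end{proof}

Next comes Yudovich's energy estimate, with error terms. Below, $\Psi_R$ denotes a nondecreasing function with $\Psi_R(0)=\Psi_R(0+)=0$, which depends only on $R$, $T$, $\OO$ and the noise coefficient.

\begin{lemma}\label{l3}
Let $u^1,u^2$ be continuous adapted $H$-valued processes starting from $u_0$. Suppose that, up to a stopping time $\tau\le T$, we have $|\curl u^1|_\infty\le R$, $|\curl u^2|_2\le R$ and
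\begin{equation}\label{3.6}
du^i+B(u^i)\,dt=e^i\,dt+(P\sigma(u^i)+\tilde e^i)\,dW,\qquad i=1,2.
\end{equation}
If $\ve=\sum_i\E\int_0^\tau(|e^i|_2^2+|\tilde e^i|_2^2)\,dt$, then $\E\sup_{t\le\tau}|u^1-u^2|_2^2\le\Psi_R(\ve)$.
\end{lemma}

\begin{proof}
Put $w=u^1-u^2$, so that $|w|_4\le C_R$. By H\"older's inequality and \eqref{2.1}, for every $r\ge2$,
$$|\langle B(u^1)-B(u^2),w\rangle|=|(w\cdot\nabla u^1,w)|\le|\nabla u^1|_r\,|w|_4^{4/r}|w|_2^{2-4/r}\le C_R\,r\,|w|_2^{2-4/r}.$$
For $r=\log(e^2+|w|_2^{-2})$, the right side is at most $C_R\,\mu(|w|_2^2)$. Apply It\^o's formula to $|w|_2^2$ in the triple $V\subset H\subset V'$ (\cite[Theorem 4.2.5]{LR}). Using (i) and the BDG and Jensen inequalities, we find that $D(t)=\E\sup_{s\le t\wedge\tau}|w(s)|_2^2$ satisfies
$$D(t)\le C_R\,\ve+C_R\int_0^t\mu(D(s))\,ds.$$
Osgood's lemma completes the proof.
\end{proof}

\noindent{\bf Proof of existence.} Let $R\ge|\omega_0|_\infty$ and $\tau_n=T\wedge\inf\{t;\ |\omega_n(t)|_\infty>R\}$. Applying $K$ to \eqref{3.3}, we obtain
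$$du_n+P(\omega_nv_n^\perp)\,dt=K(a[v_n]\omega_n+h[v_n])\,dW.$$
Up to $\tau_n$, both coefficients are bounded in $L^2$ by $C_R$. Hence
\begin{equation}\label{3.7}
\E\int_0^{\tau_n}|u_n-v_n|_2^2\,dt\le C_R/n.
\end{equation}
By \eqref{1.2}, $u_n$ satisfies \eqref{3.6} with
$$e_n=P\big(\omega_n(u_n-v_n)^\perp\big),\qquad \tilde e_n=P(\sigma(v_n)-\sigma(u_n))+K\big(a[v_n]\curl(u_n-v_n)\big).$$
Since $a\curl w=\curl(aw)-\nabla^\perp a\cdot w$ and $\|a[v_n]\|_{C^{0,1}}\le L$, we have
$$|e_n|_2+|\tilde e_n|_2\le C_R|u_n-v_n|_2\quad\text{on }[0,\tau_n].$$
Lemma \ref{l3}, with $\tau=\tau_n\wedge\tau_m$, now gives for every $\delta>0$
$$\PP\Big(\sup_{t\le T}|u_n-u_m|_2>\delta\Big)\le2\sup_j\PP(Z_j^*>R)+\delta^{-2}\,\Psi_R\Big(\frac{C_R}n+\frac{C_R}m\Big).$$
By Lemma \ref{l2}, $u_n$ converges in probability in $C([0,T];H)$ to an adapted process $u$. By lower semicontinuity,
$$\PP\Big(\sup_{t\le T}|\curl u(t)|_\infty>R\Big)\le\sup_n\PP(Z_n^*>R),$$
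so $u$ has bounded vorticity.

Since the $Z_n^*$ are bounded in probability, interpolation shows that $u_n\to u$ in probability uniformly on $[0,T]\times\overline\OO$. Therefore $B(u_n)\to B(u)$ in $L^2(0,T;V')$ and, by (i), $\sigma(u_n)\to\sigma(u)$ in $L^2((0,T)\times\OO)$, both in probability. The errors $e_n,\tilde e_n$ tend to zero in probability in $L^2((0,T)\times\OO)$, by \eqref{3.7} and Lemma \ref{l2}. Passing to the limit in \eqref{3.6}, we get \eqref{2.3}.

\medskip\noindent{\bf Uniqueness.} Let $(u',\tau')$ be a local solution. Apply Lemma \ref{l3} to $u^1=u$, $u^2=u'$, with $\ve=0$, up to the minimum of $\tau'$ and the first time at which $|\curl u|_\infty$ or $|\curl u'|_2$ exceeds $R$. Letting $R\to\infty$, we get $u=u'$ on $[0,\tau']$.

\medskip\noindent{\bf Regularity.} Let $\omega_0\in C^\gamma(\overline\OO)$. Up to $\tau_n$, the maps $X_n(t,\cdot)$ and their inverses are $\beta$-H\"older, with $\beta$ and the constant depending on $R$ but not on $n$. Also $N(t)\le C_R$ there. Put $\gamma'=\min\{\gamma,\alpha\beta\}$. By \eqref{3.1} and the BDG and Gronwall inequalities, for every $r\ge2$ we get first $\E\sup_{t\le\tau_n}|Z_n(t,\xi)|^r\le C_{R,r}$ and then
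$$\E\sup_{t\le\tau_n}|Z_n(t,\xi)-Z_n(t,\xi')|^r\le C_{R,r}|\xi-\xi'|^{r\gamma'}.$$
Kolmogorov's criterion for $C([0,T])$-valued fields bounds $\E\sup_{t\le\tau_n}\|Z_n(t)\|_{C^{\gamma'/2}}$. Composing with the inverse flow, we obtain
$$\E\sup_{t\le\tau_n}\|\omega_n(t)\|_{C^\kappa}\le C_R,\qquad\kappa=\beta\gamma'/2.$$
By lower semicontinuity, for each $\lambda>0$,
$$\PP\Big(\sup_{t\le T}\|\curl u(t)\|_{C^\kappa}>\lambda\Big)\le\sup_n\PP(Z_n^*>R)+C_R/\lambda.$$
Let $\lambda\to\infty$ and then $R\to\infty$. We find that a.s.\ $\curl u$ is bounded in $C^\kappa$ for some $\kappa>0$. The Schauder estimate finishes the proof of Theorem \ref{t1}.\hfill$\square$

\section{Proof of Theorem \ref{t2}}

The first assertion is example \eqref{1.3}. For the second, write $(\nabla u)_{ij}=\partial_ju_i$ and, for $2\times2$ matrices $A,\Sigma$,
$$\Lambda(A,\Sigma)=(A\Sigma)_{21}-(A\Sigma)_{12}.$$
Then $\curl(Au)=\Lambda(A,\nabla u)$ for constant $A$. Moreover, $\Lambda(A,\Sigma)$ vanishes for all symmetric traceless $\Sigma$ if and only if $A_{11}=A_{22}$ and $A_{12}=-A_{21}$. These are the Cauchy--Riemann equations. If they hold for $A=D_vf_k(x,v)$ at all points, then $f_k(x,\cdot)$ is entire with bounded derivative, and so has the form \eqref{1.3} by Liouville's theorem.

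After a translation and a renumbering, we may thus assume that $0\in\OO$ and that
\begin{equation}\label{4.1}
\Lambda(A,\Sigma)\ne0,\qquad A=D_vf_1(0,v_0),
\end{equation}
for some $v_0\in\R^2$ and some symmetric traceless $\Sigma$. Fix $\rho<1$ such that the ball $B_{4\rho}$ centered at $0$ lies in $\OO$. Let $Q$ be the harmonic quadratic form with $\nabla^\perp Q(x)=\Sigma x$, and let $\chi\in C_c^\infty(\OO)$ be equal to one on $B_{2\rho}$. We take
$$u_0=\nabla^\perp\Big[\chi(x)\Big(Q(x)\log\frac1{|x|}-v_0^\perp\cdot x\Big)\Big].$$
Then $u_0(0)=v_0$ and $\nabla u_0=\Sigma\log(1/|x|)+O(1)$. As $\Sigma$ is symmetric, $u_0\in\YY$.

Suppose that $(u,\tau)$ is a local solution with bounded vorticity $\omega$ and that $\PP(\tau>0)>0$. Let $X(t)$ be the trajectory of $u$ starting from $0$. Decreasing $\tau$, while keeping $\PP(\tau>0)>0$, we may assume that $|\omega|_\infty\le R$ and $|X|\le\rho$ on $[0,\tau]$. For $\varphi\in C_c^\infty(B_\rho)$ and $j\ge0$, we use the moving averages
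$$\langle w\rangle_{\varphi,j}(t)=\int w(t,X(t)+2^{-j}\eta)\,\varphi(\eta)\,d\eta,$$
and we put $A_k(t)=D_vf_k(X(t),u(t,X(t)))$. The constants below do not depend on $j$, $n$ or $t$.

\begin{lemma}\label{l4}
On $[0,\tau]$ we have $d\langle\omega\rangle_{\varphi,j}=\beta\,dt+\sum_k\gamma_k\,dW_k$, where
\begin{equation}\label{4.2}
|\beta|\le C(j+1),\qquad\sum_k\big|\gamma_k-\Lambda(A_k(t),\langle\nabla u\rangle_{\varphi,j})\big|^2\le C.
\end{equation}
If $\int\varphi\,d\eta=0$, then $|\gamma|\le C$.
\end{lemma}

\begin{proof}
The process $t\mapsto\nabla^\perp[\varphi(2^j(\cdot-X(t)))]$ is adapted and continuously differentiable in $V$. Writing $x=X(t)+2^{-j}\eta$, we get from \eqref{2.3} and the product rule
$$\beta=2^j\!\int\omega(x)\,(u(x)-u(X))\cdot\nabla\varphi(\eta)\,d\eta,\qquad\gamma_k=-2^j\!\int f_k(x,u(x))\cdot\nabla^\perp\varphi(\eta)\,d\eta.$$
The bound for $\beta$ follows from \eqref{2.2}. Since $|u(x)-u(X)|^2\le C|x-X|$, Taylor's formula gives
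$$f_k(x,u(x))=f_k(X,u(X))+A_k(t)(u(x)-u(X))+O(|x-X|),$$
with the remainder measured in $\ell^2$. An integration by parts yields the second bound in \eqref{4.2}.

Finally, $\nabla u$ is the sum of a Calder\'on--Zygmund transform of $\omega\mathbf 1_\OO$ and a harmonic function bounded on $B_{2\rho}$ by $CR$. So its mean oscillation on balls contained in $B_{2\rho}$ is at most $CR$ (\cite[Chapter IV]{St}). If $\varphi$ has mean zero, this gives $|\langle\nabla u\rangle_{\varphi,j}|\le C$.
\end{proof}

Fix a radial $\phi\in C_c^\infty(B_\rho)$ with $\phi\ge0$ and $\int\phi\,d\eta=1$, and put $\Pi_n=\langle\nabla u\rangle_{\phi,n}$. The function $4\phi(2\,\cdot)-\phi$ is radial and has mean zero. It is therefore equal to $\Delta\vartheta$ for some $\vartheta\in C_c^\infty(B_\rho)$. Writing $u=\nabla^\perp\psi$ with $\Delta\psi=\omega$ and integrating by parts, we obtain
$$\Pi_{j+1}-\Pi_j=\langle\nabla u\rangle_{\Delta\vartheta,j}=\langle\omega\rangle_{\Theta,j},\qquad\Theta=\nabla\nabla^\perp\vartheta.$$
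The entries of $\Theta$ have mean zero. Summing over $j<n$, we see from Lemma \ref{l4} that $\Pi_n-\Pi_0$ has drift at most $Cn^2$ and diffusion coefficient at most $Cn$. Also $|\Pi_0|\le C$. With $t_n=n^{-3/2}$, this gives
$$\E\sup_{t\le t_n\wedge\tau}|\Pi_n(t)-\Pi_n(0)|\le C(1+n^2t_n+n\sqrt{t_n})\le C\sqrt n,$$
whereas $\Pi_n(0)=n(\log2)\Sigma+O(1)$.

Let $\gamma^n$ be the diffusion coefficient of $\langle\omega\rangle_{\phi,n}$. The field $u$ is continuous in $(t,x)$, so $A_1(t)\to A$ as $t\downarrow0$ on $\{\tau>0\}$. By \eqref{4.2}, on this event,
$$\sup_{t\le t_n\wedge\tau}\big|n^{-1}\gamma^n_1(t)-(\log2)\Lambda(A,\Sigma)\big|\to0\quad\text{in probability}.$$
Since $n^2t_n\to\infty$, it follows from \eqref{4.1} that
\begin{equation}\label{4.3}
\int_0^{t_n\wedge\tau}|\gamma^n|^2\,dt\to\infty\quad\text{in probability on }\{\tau>0\}.
\end{equation}
On the other hand, $|\langle\omega\rangle_{\phi,n}|\le R$, and by \eqref{4.2} the integral of the drift over $[0,t_n\wedge\tau]$ is at most $Cnt_n\le C$. The martingale $\int\gamma^n\,dW$ is thus bounded by a constant on $[0,t_n\wedge\tau]$. Hence $\E\int_0^{t_n\wedge\tau}|\gamma^n|^2dt\le C$, which contradicts \eqref{4.3}.\hfill$\square$

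\section{The equation with noise nonlinear in the vorticity}

We turn to the equation
\begin{equation}\label{5.1}
d\omega+u\cdot\nabla\omega\,dt=\sum_{k\ge1}g_k(x,u,\omega)\,dW_k,\qquad u=K\omega,\qquad\omega(0)=\omega_0,
\end{equation}
under the following hypothesis on $g:\overline\OO\times\R^2\times\R\to\ell^2$.
{\it
\begin{itemize}
\item[\rm(iii)] For all values of the arguments, $|g(x,v,z)|\le L(1+|v|+|z|)$ and
$$|g(x,v,z)-g(x',v',z')|\le L|z-z'|+L(1+|z|)\big(|v-v'|+(1+|v|)|x-x'|\big).$$
\end{itemize}}
This includes $g_k=a_k(x)\tilde g(u,\omega)$ for any Lipschitz $\tilde g$ and any Lipschitz $a:\overline\OO\to\ell^2$. By \eqref{2.1}, the field
\begin{equation}\label{5.2}
\Gamma(t,x,z)=g(x,v(t,x),z)
\end{equation}
satisfies \eqref{3.1} with $p=4$, $\alpha=1/2$ and a larger $L$. A \emph{bounded solution} to \eqref{5.1} is an adapted, weakly continuous $L^2$-valued process $\omega$, with $\sup_{t\le T}|\omega(t)|_\infty<\infty$ a.s., which satisfies \eqref{3.3} for $\theta=\omega$, $v=K\omega$ and this $\Gamma$.

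\begin{theorem}\label{t3}
Under {\rm(iii)}, equation \eqref{5.1} has a unique bounded solution for each $\omega_0\in L^\infty$. If $\omega_0$ is H\"older continuous, then a.s.\ $\sup_{t\le T}\|u(t)\|_{C^{1,\kappa}}<\infty$ for some random $\kappa>0$.
\end{theorem}

This noise need not satisfy (i), so we replace Lemma \ref{l3} by a Lagrangian estimate.

\begin{lemma}\label{l5}
For $i=1,2$, let $v^i,X^i,Z^i,\theta^i$ satisfy \eqref{3.2} in $L^2(\OO)$, with $\Gamma$ given by \eqref{5.2}, and let $u^i=K\theta^i$. Suppose that $|\curl v^i|_\infty\le R$ and $|\theta^i|_\infty\le R$ up to a stopping time $\tau\le T$. Put
$$\mathrm d(t)=|X^1-X^2|_2^2+|Z^1-Z^2|_2^2,\qquad\ve=\sum_i\E\int_0^\tau|u^i-v^i|_2^2\,dt.$$
Then $\E\sup_{t\le\tau}(\mathrm d(t)+|u^1-u^2|_2^2)\le\Psi_R(\ve)$.
\end{lemma}

\begin{proof}
The constants depend on $R$. For $\varphi\in C_c^\infty(\OO)$,
$$(\theta^1-\theta^2,\varphi)=(Z^1-Z^2,\varphi(X^1))+(Z^2,\varphi(X^1)-\varphi(X^2)).$$
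We have $|\varphi(x)-\varphi(x')|\le C|x-x'|(\mathcal M|\nabla\varphi|(x)+\mathcal M|\nabla\varphi|(x'))$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. As $\mathcal M$ is bounded in $L^2$ and the flows preserve the measure, we get the following variant of Loeper's inequality \cite{Lo}:
\begin{equation}\label{5.3}
|u^1-u^2|_2^2=\|\theta^1-\theta^2\|_{H^{-1}}^2\le C\,\mathrm d(t).
\end{equation}
For $\lambda\ge1$, introduce the weighted distance
$$\mathrm d_\lambda=\lambda|X^1-X^2|_2^2+|Z^1-Z^2|_2^2,$$
and put $U=|v^1(X^1)-v^2(X^2)|_2$. From \eqref{2.2}, \eqref{5.3} and the inequality $\mu(r)\le(\lambda+2)r+e^{-\lambda}$, we obtain
$$U^2\le C\Big(\lambda\,\mathrm d_\lambda+e^{-2\lambda}+\sum_i|u^i-v^i|_2^2\Big).$$
Furthermore,
$$\lambda\frac d{dt}|X^1-X^2|_2^2\le2\lambda|X^1-X^2|_2\,U\le\lambda\,\mathrm d_\lambda+U^2,$$
and by (iii) the squared $L^2$-norm of the diffusion coefficient of $Z^1-Z^2$ is at most $C(\mathrm d+U^2)$. It\^o's formula and the BDG and Gronwall inequalities now give, for $t_0\le t$,
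$$\E\sup_{t_0\le s\le t}\mathrm d_\lambda(s\wedge\tau)\le C_1e^{C_1\lambda(t-t_0)}\big(\lambda\,\E\,\mathrm d(t_0\wedge\tau)+e^{-2\lambda}+\ve\big),$$
with $C_1$ independent of $\lambda$. So, if $t-t_0\le1/C_1$, the function $D(t)=\E\sup_{s\le t\wedge\tau}\mathrm d(s)$ satisfies
$$D(t)\le D(t_0)+C_1\inf_{\lambda\ge1}\big(\lambda e^\lambda(D(t_0)+\ve)+e^{-\lambda}\big).$$
The right side tends to zero with $D(t_0)+\ve$, and vanishes if this sum does. Since $D(0)=0$, finitely many steps and \eqref{5.3} give the assertion.
\end{proof}

\noindent{\bf Proof of existence.} We use the delay scheme \eqref{3.5} with $\Gamma$ given by \eqref{5.2}. Lemma \ref{l2} and estimate \eqref{3.7} hold, because their proofs use only \eqref{3.1}. By Lemma \ref{l5}, arguing as in Section 3, $(X_n,Z_n,u_n)$ converges in probability in $C([0,T];L^2\times L^2\times H)$ to a limit $(X,Z,u)$. Again $\omega=\curl u$ is a.s.\ bounded, and $v_n\to u$ in probability uniformly in $(t,x)$.

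Passing to the limit in $\partial_tX_n=v_n(t,X_n)$ and using the uniqueness of trajectories, we see that $X$ is the flow of $u$. By (iii) and Lemma \ref{l2}, we can also pass to the limit in the equation for $Z_n$. So $Z$ solves \eqref{3.2} in $L^2(\OO)$ with $v=u$. Finally,
$$(\omega,\varphi)=\lim_n\,(Z_n,\varphi(X_n))=(Z,\varphi(X)),\qquad\varphi\in C^1(\overline\OO).$$
Thus $\theta=\omega$, and \eqref{3.3} shows that $\omega$ is a bounded solution. The regularity argument of Section 3 used only \eqref{3.1}, and therefore proves the last assertion of the theorem.

\medskip\noindent{\bf Uniqueness.} Let $\omega$ be a bounded solution and let $X$ be the flow of $u=K\omega$. Put
$$Z(t)=\omega_0+\int_0^tg(\cdot,u,\omega)\circ X(s)\,dW\ \text{ in }L^2(\OO),\qquad\theta(t)\circ X(t)=Z(t).$$
By the product rule, $\theta$ satisfies \eqref{3.3} with $v=u$ and with the same stochastic integral as $\omega$. Hence, a.s., $w=\omega-\theta\in L^\infty(0,T;L^2)$ solves $\partial_tw+\operatorname{div}(uw)=0$, $w(0)=0$, with test functions in $C^1(\overline\OO)$.

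Extend $w$ by zero. By extending the stream function, extend $u$ to a compactly supported divergence free field in $L^\infty(0,T;H^1(\R^2))$. By \cite[Theorem II.2]{DL}, an $L^\infty(0,T;L^2)$ solution of the transport equation with such a field and zero initial datum vanishes. So $\theta=\omega$, and every bounded solution has the form \eqref{3.2} with $v=u$. Lemma \ref{l5} with $\ve=0$, followed by $R\to\infty$, gives uniqueness.\hfill$\square$

\section{Appendix}

We prove here the uniform bound used in Lemma \ref{l1}. It involves neither the dimension nor incompressibility. For points $\zeta=(x,y)$, $\zeta'=(x',y')$ of $\overline\OO\times\R$, define the metric
$$\varrho(\zeta,\zeta')=|x-x'|^\alpha+|y-y'|.$$
Consider the system
\begin{equation}\label{6.1}
dx=v(t,x)\,dt,\qquad dy=F(t,x,y)\,dt+G(t,x,y)\,dW,
\end{equation}
where the random fields $v,F,G$ are progressively measurable, $G$ is $\ell^2$-valued and, for a constant $M$,
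\begin{equation}\label{6.2}
\begin{array}{c}
|v(t,x)-v(t,x')|\le M|x-x'|^{1-\alpha/2},\qquad|F|+|G|\le M,\\[1mm]
|F(t,\zeta)-F(t,\zeta')|+|G(t,\zeta)-G(t,\zeta')|\le M\varrho(\zeta,\zeta').
\end{array}
\end{equation}
We assume that the first equation has an adapted $\overline\OO$-valued solution from every deterministic initial time and point. The second equation is then solvable too, being Lipschitz in $y$.

\begin{lemma}\label{lA}
For each $m>0$ there is a random variable $\Xi$ such that every adapted solution $\zeta=(x,y)$ to \eqref{6.1} on $[0,T]$ with $|y(0)|\le m$ satisfies
$$\sup_{t\le T}|y(t)|\le\Xi\quad\text{a.s.}$$
Moreover, $\PP(\Xi>r)\le C/r$ for all $r>0$, where $C$ depends only on $M,\alpha,T,\OO$ and $m$.
\end{lemma}

\begin{proof}
{\it Step 1. Comparison of two solutions.} Let $\zeta,\zeta'$ be adapted solutions on $I=[s,s+\delta]$, $\delta\le1$, and put
$$D_I(\zeta,\zeta')=\sup_{t\in I}\big|(y(t)-y(s))-(y'(t)-y'(s))\big|.$$
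By \eqref{6.2}, the derivative of $|x-x'|^{\alpha/2}$ is at most $\alpha M/2$ wherever $x\ne x'$. Hence
\begin{equation}\label{6.3}
|x(t)-x'(t)|^\alpha\le2|x(s)-x'(s)|^\alpha+M^2\delta^2,\qquad t\in I.
\end{equation}
Set $C_0=M^2+4$ and $E=\{\varrho(\zeta(s),\zeta'(s))\le4C_0\delta^2\}\in\mathcal F_s$. On $E$, \eqref{6.3} gives
$$\varrho(\zeta(t),\zeta'(t))\le C\delta^2+D_{[s,t]}(\zeta,\zeta'),\qquad t\in I.$$
By the BDG inequality, for $k\ge2$ the function $\Phi(t)=\E[\mathbf 1_ED_{[s,t]}(\zeta,\zeta')^k]$ satisfies
$$\Phi(t)\le C_k\delta^{k/2-1}\int_s^t(\delta^{2k}+\Phi(r))\,dr.$$
So $\Phi(s+\delta)\le C_k\delta^{5k/2}$ by Gronwall's lemma. Using also the boundedness of $F$ and $G$, we conclude that
\begin{equation}\label{6.4}
\PP\big(E\cap\{D_I(\zeta,\zeta')>\delta^2/2\}\big)+\PP\Big(\sup_{t\in I}|y(t)-y(s)|>1\Big)\le C_k\delta^{k/2},\quad k\ge2.
\end{equation}

{\it Step 2. Reference solutions.} For $j\ge0$, let $\delta_j=2^{-j}$ and let $\mathcal I_j$ be the partition of $[0,T]$ into closed intervals of length $\delta_j$. Let $\mathcal N_j$ be a $\delta_j^2$-net of $\overline\OO\times[-4^j,4^j]$ for the metric $\varrho$, contained in this set and having at most $C2^{Cj}$ points. For $I\in\mathcal I_j$ and $\eta\in\mathcal N_j$, fix an adapted solution $\zeta^{I,\eta}$ on $I$ which starts from $\eta$.

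Let $\Omega_j$ be the event that, for all $I\in\mathcal I_j$ and $\eta\in\mathcal N_j$, the following two properties hold.
\begin{itemize}
\item[(a)] On $I$, the component $y^{I,\eta}$ stays within distance $1$ of its initial value.
\item[(b)] If $I'=[s',s'+\delta_{j+1}]$ is one of the halves of $I$, if $\eta'\in\mathcal N_{j+1}$ and if $\varrho(\zeta^{I,\eta}(s'),\eta')\le C_0\delta_j^2$, then $D_{I'}(\zeta^{I,\eta},\zeta^{I',\eta'})\le\delta_j^2/8$.
\end{itemize}
These are at most $C2^{Cj}$ conditions. Each fails with probability at most $C_k2^{-jk/2}$, by \eqref{6.4} with $\delta=\delta_j$ or $\delta=\delta_{j+1}$. Taking $k$ large, we get $\PP(\Omega_j^c)\le C4^{-j}$.

Let $J$ be the least $j$ such that $4^j\ge m+2T2^j$ and $\Omega_i$ occurs for all $i\ge j$. Then $\PP(J>j)\le C4^{-j}$, so $\Xi=4^J$ has the required tail. Note that $\Xi$ is defined by the reference solutions alone.

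\smallskip{\it Step 3. From fine to coarse scales.} Now let $\zeta$ be any adapted solution on $[0,T]$. Consider the property
\begin{itemize}
\item[$(\mathrm P_j)$] $D_I(\zeta,\zeta^{I,\eta})\le\delta_j^2$ whenever $I=[s,s+\delta_j]\in\mathcal I_j$, $\eta\in\mathcal N_j$ and $\varrho(\zeta(s),\eta)\le\delta_j^2$.
\end{itemize}
By \eqref{6.4} and the Borel--Cantelli lemma, a.s.\ $(\mathrm P_j)$ holds for all large $j$, with a threshold depending on $\zeta$. We claim that on $\Omega_j$ property $(\mathrm P_{j+1})$ implies $(\mathrm P_j)$.

Take $I$ and $\eta$ as in $(\mathrm P_j)$. Let $I_1,I_2$ be the halves of $I$, with left endpoints $s_1,s_2$. Since $|y(s_1)|\le4^j+1\le4^{j+1}$, there is $\eta_1\in\mathcal N_{j+1}$ with $\varrho(\zeta(s_1),\eta_1)\le\delta_j^2/4$. Then $\varrho(\eta,\eta_1)\le C_0\delta_j^2$. So $(\mathrm P_{j+1})$ and (b) give
\begin{equation}\label{6.5}
D_{I_1}(\zeta,\zeta^{I,\eta})\le D_{I_1}(\zeta,\zeta^{I_1,\eta_1})+D_{I_1}(\zeta^{I_1,\eta_1},\zeta^{I,\eta})\le\frac{\delta_j^2}4+\frac{\delta_j^2}8\le\frac{\delta_j^2}2.
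\end{equation}
By (a) and \eqref{6.5}, $|y(s_2)|\le4^j+3\le4^{j+1}$. Hence there is $\eta_2\in\mathcal N_{j+1}$ with $\varrho(\zeta(s_2),\eta_2)\le\delta_j^2/4$. By \eqref{6.3} and \eqref{6.5},
$$\varrho(\zeta^{I,\eta}(s_2),\eta_2)\le(2+M^2)\delta_j^2+\frac32\,\delta_j^2+\frac14\,\delta_j^2\le C_0\delta_j^2.$$
The argument for \eqref{6.5} therefore applies to $I_2$ and $\eta_2$ as well. Adding the two bounds, we get $D_I(\zeta,\zeta^{I,\eta})\le\delta_j^2$, as claimed.

By downward induction, $(\mathrm P_J)$ holds a.s. Let $I\in\mathcal I_J$ and suppose that $|y|\le4^J$ at its left endpoint. There $\zeta$ is within $\delta_J^2$ of a point of $\mathcal N_J$. By $(\mathrm P_J)$ and (a), $y$ stays on $I$ within distance $2$ of its value at that endpoint. Going through the $T2^J$ intervals in order, we obtain
$$\sup_{t\le T}|y(t)|\le m+2T2^J\le4^J=\Xi.\qedhere$$
\end{proof}

\end{document}
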